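\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A recursion on colorings of Tamari chains and of hypergraphs on the moment curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Nevo asked whether the $d$-simplices of a simplicial complex with vertices on the moment curve in $\R^d$ can form a hypergraph of arbitrarily large chromatic number. We show that they can, for every $d\geq3$. When $d=3$, these hypergraphs are the sets of flips that occur together in a maximal chain of a Tamari lattice. In that case we nearly determine the answer: the largest chromatic number on $n$ vertices is $O(\log\log n)$ and $\Omega(\log\log n/\log\log\log n)$. The lower bounds come from a recursion that inserts twins of vertices at freely chosen times.
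\end{abstract}

\maketitle

\section{Introduction}

The four color theorem suggests asking how many colors are needed for a simplicial complex embedded in $\R^d$. Heise, Panagiotou, Pikhurko and Taraz began a systematic study of this question \cite{HPPT}. A central role is played by the moment curve $\gamma_d(t)=(t,t^2,\ldots,t^d)$, on which embeddability depends only on the order of the vertices.

We write $[n]=\{1,\ldots,n\}$. A set of vertices of a hypergraph $H$ is \emph{independent} if it contains no edge. The \emph{chromatic number} $\chi(H)$ is the least number of independent sets that cover the vertices. Equivalently, it is the least number of colors that leaves no edge monochromatic. A $k$-uniform hypergraph is \emph{embedded} in $\R^d$ if its vertices are distinct points, its edges span $(k-1)$-simplices, and any two of these simplices meet exactly in the convex hull of their common vertices.

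Lee and Nevo proved that for $d\geq3$ and $2\leq k\leq d$, there are $k$-uniform hypergraphs of arbitrarily large chromatic number embedded with all vertices on $\gamma_d$ \cite{LN}. Their examples place many edges on a common set of $k-1$ vertices, which is impossible in the remaining case $k=d+1$. For that case they obtained unbounded chromatic number for piecewise linear embeddings, and chromatic number three for linear embeddings in odd dimensions. Dobbins and Lee later obtained unbounded chromatic number for linear embeddings when $d\geq4$ \cite{DL}. They use Schlegel diagrams of polytopes built from the Hales--Jewett hypergraph, and do not place the vertices on the moment curve.

This leaves the problem posed at the end of \cite[Section 2]{LN}: is there a family of $(d+1)$-uniform hypergraphs of unbounded chromatic number, each embeddable on $\gamma_d$? It concerns the following quantity.

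\begin{defn}\label{def:chi}
For $d,n\geq1$, $\chi_d(n)$ is the largest chromatic number of a $(d+1)$-uniform hypergraph embedded in $\R^d$ with its $n$ vertices on $\gamma_d$.
\end{defn}

Theorem \ref{thm:main} settles the problem in every dimension: $\chi_d(n)$ is unbounded if and only if $d\geq3$. Table \ref{tab:bounds} lists our bounds. We know of no earlier lower bound above three, and the upper bounds in \cite{HPPT} are powers of $n$. For $d=3$ our two bounds differ by a factor of order $\log\log\log n$. For $d\geq4$ we do not determine the rate of growth.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Dimension & Lower bound & Upper bound\\
\hline\hline
$d=3$ & $\Omega(\log\log n/\log\log\log n)$ & $O(\log\log n)$\\
\hline
odd $d\geq5$ & $\Omega(\log\log n/\log\log\log n)$ & \\
\hline
even $d\geq4$ & $\Omega\big((\log\log n/\log\log\log n)^{1/2}\big)$ & \\
\hline
\end{tabular}
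\caption{Bounds on $\chi_d(n)$ proved in this note}
\label{tab:bounds}
\end{table}

The case $d=3$ is a question about the Tamari lattice. Its maximal chains are sequences of flips in a polygon, and they give the triangulations of the three-dimensional cyclic polytope \cite{ER,Ram}. So $\chi_3(n)$ is the number of colors needed on the vertices of an $n$-gon, for the worst maximal chain, so that no flip takes place in a monochromatic quadrilateral. This differs from coloring the Hasse diagram of the lattice, for which Oum and Wood recently proved a double-logarithmic bound \cite{OW}.

Our construction resembles Nelson's recursion on maximal chains \cite[Sections 4 and 5]{Nel}. Nelson records a chain by the times of its steps, and enlarges it by duplicating a row of the resulting tableau. The twin row separates at a time that may be chosen freely, the old steps survive, and the times of several twins may be prescribed together. He uses this freedom to count chains. We use a similar freedom to defeat colorings: we give every vertex a row of twins, and schedule the twins so that no heavy independent set can avoid all the new edges.

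Some other ingredients have precedents. Attaching a copy of the previous hypergraph to each vertex appears in \cite{PTT,AKP,LN}. Walczak used weights to bound independent sets in a recursive geometric construction \cite{Wal}. Revealing a position one digit at a time is in the spirit of Chen, Pach, Szegedy and Tardos \cite{CPST}. Krawczyk, Pawlik and Walczak proved an $O(\log\log n)$ bound for triangle-free rectangle overlap graphs \cite{KPW}, by a method different from ours.

Section \ref{sec:prelim} collects the terminology. In Section \ref{sec:chains}, we identify the hypergraphs on $\gamma_3$ with sets of flips in maximal chains. In Section \ref{sec:phi}, we define a map $\Phi$ on weighted hypergraphs. It preserves embeddability on $\gamma_d$ (Theorem \ref{thm:admissible}) and makes independent sets lighter (Theorem \ref{thm:thin}). In Section \ref{sec:bounds}, we iterate $\Phi$, prove the upper bound for $d=3$, and combine the results in Theorem \ref{thm:main}.

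\section{Preliminaries}\label{sec:prelim}

In this section, we state the combinatorial criterion for embedding on the moment curve and recall the Tamari lattice. All vertex sets are finite and linearly ordered, and $(u,v)$ denotes the set of vertices strictly between $u$ and $v$. Logarithms are to base two, except for $\ln$.

\begin{defn}\label{def:alternation}
An \emph{alternation} of length $l$ between edges $e$ and $f$ is a sequence of vertices $v_1<\cdots<v_l$, assigned alternately to $e$ and to $f$, in which each term belongs to the edge it is assigned to. Either edge may come first, and the edges need not be disjoint. We speak of \emph{$e$-terms} and \emph{$f$-terms}.

A hypergraph is \emph{$d$-admissible} if it is $(d+1)$-uniform and no two of its edges have an alternation of length $d+2$.
\end{defn}

\begin{prop}[{\cite[Section 2.1]{LN}, after Breen \cite{Br}}]\label{prop:criterion}
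Place the vertices of a $(d+1)$-uniform hypergraph on $\gamma_d$ in their order. This is an embedding if and only if the hypergraph is $d$-admissible.
\end{prop}

For $d=3$, we often use admissibility in the following form:
\begin{equation}\label{eq:trap}
\text{if $u<v<y$ lie in one edge, then no other edge meets both $(u,v)$ and $(v,y)$.}
\end{equation}

\begin{defn}\label{def:thin}
A \emph{weighted hypergraph} $(H,\mu)$ is a hypergraph with a probability distribution $\mu$ on its vertices. It is \emph{$\alpha$-thin} if every independent set has weight at most $\alpha$.
\end{defn}

An $\alpha$-thin hypergraph has chromatic number at least $1/\alpha$, since the color classes have total weight one.

Label the vertices of a convex polygon $1,\ldots,n$ in order. Suppose that $a<b<c<z$ and that a triangulation contains the triangles $abc$ and $acz$. The \emph{flip} $\{a,b,c,z\}$ replaces the diagonal $ac$ by $bz$. These flips are the covering relations of the \emph{Tamari lattice} of the $n$-gon. For a triangulation $T$ and $v\in[n-1]$, let $\rho_T(v)$ be the largest neighbor of $v$ in $T$, where sides of the polygon count as edges of $T$. The next statement is the bracket vector description of Huang and Tamari, written for polygons.

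\begin{prop}[\cite{HT}]\label{prop:bracket}
The map $T\mapsto\rho_T$ is a bijection onto the maps $\rho:[n-1]\to[n]$ such that $\rho(1)=n$, $\rho(v)>v$ for all $v$, and $\rho(v)\leq\rho(u)$ whenever $u<v<\rho(u)$. Moreover, $T\leq T'$ if and only if $\rho_T(v)\leq\rho_{T'}(v)$ for all $v$.
\end{prop}

The flip $\{a,b,c,z\}$ changes $\rho(b)$ from $c$ to $z$ and changes no other value. Also, for $u<v$,
\begin{equation}\label{eq:edge}
uv\in T\iff \rho_T(u)\geq v\text{ and }\rho_T(y)\leq v\text{ for all }y\in(u,v).
\end{equation}
Indeed, the two conditions clearly hold for an edge of $T$. Conversely, they imply that no edge of $T$ crosses $uv$.

\section{Maximal chains as hypergraphs}\label{sec:chains}

In this section, we show that a $3$-admissible hypergraph is the same as a set of flips that can be scheduled in one maximal chain. This is not new in substance. It follows from Rambau's work \cite{Ram} and an extension theorem of Lee and Nevo \cite{LN2}. We give a short direct proof.

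\begin{defn}
Let $e$ and $f$ be distinct four-element sets. Then $e$ \emph{precedes} $f$ if there are $u<u'<v<v'$ with $u,v\in e$ and $u',v'\in f$.
\end{defn}

\begin{lem}\label{lem:lex}
Let $e=\{a<b<c<z\}$ and $f=\{a'<b'<c'<z'\}$ be edges of a $3$-admissible hypergraph. If $e$ precedes $f$, then $(a,-b,c)$ is lexicographically smaller than $(a',-b',c')$.
\end{lem}

\begin{proof}
Take $u<u'<v<v'$ as in the definition. If $a'<u$, then $a',u,u',v,v'$ is an alternation. So $a\leq u\leq a'$, and we may assume $a=u=a'$. Then $u'\geq b'$.

If $b<b'$, then $a',b,u',v,v'$ is an alternation. So we may assume $b=b'$, which gives $v\geq c$.

If $c'<c$, then $a',b,c',c,v'$ is an alternation. If $c=c'$, then $z\neq z'$, and the five vertices of $e\cup f$ form an alternation. Hence $c<c'$.
\end{proof}

\begin{prop}\label{prop:chains}
A $4$-uniform hypergraph on $[n]$ is $3$-admissible if and only if all its edges occur as flips in one maximal chain of the Tamari lattice of the $n$-gon.
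\end{prop}

\begin{proof}
Suppose that the flip $e$ occurs before the flip $f$ in a chain, and that $u'<u<v'<v$ with $u,v\in e$ and $u',v'\in f$. Then $uv\in T$ and $u'v'\in T'$ for some $T\leq T'$ in the chain. By \eqref{eq:edge}, $\rho_T(u)\geq v>v'\geq\rho_{T'}(u)$, a contradiction. So $f$ does not precede $e$. An alternation of length five would make each edge precede the other, so there is none.

Conversely, let the hypergraph be $3$-admissible. By Lemma \ref{lem:lex}, we can list its edges as $e_1,\ldots,e_t$ so that no edge precedes an earlier one. For $e_j=\{a<b<c<z\}$, let $E_j=\{ab,bc,cz,az,ac\}$. For $i\in[t+1]$ and $y\in[n-1]$, put
\[
\rho_i(y)=\min\big(\{n\}\cup\{v\mid uv\in E_j\text{ for some }j\geq i\text{ and some }u<y<v\}\big).
\]
Each $\rho_i$ satisfies the conditions of Proposition \ref{prop:bracket}, so it defines a triangulation $T_i$, and $T_1\leq\cdots\leq T_{t+1}$.

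Fix $i\leq t$ and $uv\in E_i$. Clearly $\rho_i(y)\leq v$ for $y\in(u,v)$. If $\rho_i(u)<v$, then $u'<u<v'<v$ for some $u'v'\in E_j$ with $j\geq i$. This is impossible for $j=i$, since the pairs in $E_i$ do not cross. It is impossible for $j>i$, since $e_j$ does not precede $e_i$. Hence $E_i\subseteq T_i$ by \eqref{eq:edge}, and we may perform the flip $e_i=\{a<b<c<z\}$ on $T_i$ to obtain $T_i'$.

The same argument, applied to the pair $bz$, gives $\rho_{i+1}(b)\geq z$. Thus $T_i\lessdot T_i'\leq T_{i+1}$ for every $i$, and this chain extends to a maximal one.
\end{proof}

For example, the pentagon has two maximal chains. Their flips are $1234,1245,2345$ and $1345,1235$, each listed in the order of Lemma \ref{lem:lex}.

\section{Twins and a map on hypergraphs}\label{sec:phi}

In this section, we define $\Phi$ and prove its two properties. We first attach twins to the vertices of a hypergraph, and then decide when each twin is used.

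Fix $d\geq3$, and let $r=\lceil d/2\rceil\geq2$. Let $(H,\mu)$ be $d$-admissible and $\alpha$-thin, where $0<\alpha\leq1$. Let $V$ be its vertex set, and assume $m=|V|\geq2$.

\begin{defn}\label{def:gadget}
A \emph{gadget} has an \emph{apex} $v^*$ for each $v\in V$, and a \emph{twin} $v^t$ of that apex for each $t\in V$. The apexes are ordered as in $V$. The twins of $v^*$ form an interval, ordered by $t$. This interval lies immediately before $v^*$ in a \emph{left gadget}, and immediately after $v^*$ in a \emph{right gadget}.

The set of apexes is the \emph{apex copy}, and each interval of twins is a \emph{twin copy}. Each of these $m+1$ copies of $V$ carries the edges of $H$. With $\beta=\alpha/(2+\alpha)$, the weight of $v^*$ is $\beta\mu(v)$, and the weight of $v^t$ is $(1-\beta)\mu(v)\mu(t)$.

A gadget is \emph{active} for a set $I$ if there is an apex $v^*\in I$ with $\mu(\{t\mid v^t\in I\})>\alpha/2$.
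\end{defn}

\begin{lem}\label{lem:gadget}
An independent set $I$ of a gadget has weight at most $\alpha$. If the gadget is not active for $I$, then $I$ has weight at most $\alpha-\alpha^2/3$.
\end{lem}

\begin{proof}
In each copy, $I$ has $\mu$-weight at most $\alpha$, which gives the first statement. For the second, let $p=\mu(\{v\mid v^*\in I\})$. Since $\beta=(1-\beta)\alpha/2$, the weight of $I$ is at most
\[
\beta p+(1-\beta)\Big(\alpha-\frac{p\alpha}{2}\Big)=(1-\beta)\alpha=\alpha-\frac{\alpha^2}{2+\alpha}.\qedhere
\]
\end{proof}

Times will be words over the alphabet $V$. Put
\[
K=\lceil4\ln(2r)/\alpha\rceil,\qquad \Omega=V^K,\qquad \eta=\frac{\alpha^2}{12r}.
\]
Order $\Omega$ and its powers lexicographically. Extend $\mu$ to words, and to tuples of words, by multiplying the weights of the letters. For $x=(x_1,\ldots,x_r)\in\Omega^r$, let $x_{-i}\in\Omega^{r-1}$ be obtained by omitting $x_i$.

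\begin{defn}\label{def:phi}
Take disjoint ordered sets $Z_1<\cdots<Z_r$, called \emph{zones}. The zone $Z_i$ consists of one gadget $\Gamma_i(y,u)$ for each $y\in\Omega^{r-1}$ and each word $u$ of length $0,1,\ldots,K-1$. These gadgets occupy disjoint intervals, arranged in increasing order of $y$, with ties broken arbitrarily. They are left gadgets if $i<r$ and right gadgets if $i=r$. The weights in $\Gamma_i(y,u)$ are multiplied by its \emph{share} $\mu(y)\mu(u)/(rK)$. The shares of all gadgets sum to one.

A tuple $x\in\Omega^r$ \emph{visits} $\Gamma_i(y,u)$ if $y=x_{-i}$ and $u$ is a prefix of $x_i$. In that gadget, $x$ \emph{selects} the letter of $x_i$ that follows $u$. Thus $x$ visits $K$ gadgets in each zone.

A \emph{bridge} of $x$ consists of one pair $\{v^*,v^t\}$ from each zone. The pair lies in any gadget of that zone visited by $x$, the apex $v^*$ is arbitrary, and $t$ is the letter that $x$ selects in that gadget. A bridge has $2r$ vertices.

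The weighted hypergraph $\Phi(H)$ is defined as follows.
\begin{itemize}
\item If $d$ is odd, its vertices are those of the zones. Its edges are the edges of the gadgets and the bridges of all $x\in\Omega^r$.
\item If $d$ is even, we also add a last vertex $\omega$ and adjoin it to every bridge. We give $\omega$ weight $\eta$, and then divide all weights by $1+\eta$.
\end{itemize}
\end{defn}

In both cases $\Phi(H)$ is $(d+1)$-uniform. It has at most $rm^{Kr}(m+m^2)+1$ vertices, so
\begin{equation}\label{eq:size}
|V(\Phi(H))|\leq m^{Kr+r+4}.
\end{equation}

For example, let $d=3$. The twin $v^t$ in $\Gamma_1(y,u)$ is used during the interval of times $x_1$ that begin with $ut$. So the twins of one apex take turns in their order, and the length of $u$ fixes how long a turn lasts.

\begin{thm}\label{thm:admissible}
$\Phi(H)$ is $d$-admissible.
\end{thm}

\begin{proof}
There are three kinds of pairs of edges.

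\emph{Two edges of gadgets.} If they lie in the same copy, we use the admissibility of $H$. Otherwise one of the two copies lies in an interval that contains no vertex of the other, and an alternation has length at most three.

\emph{An edge $f$ of a gadget and an edge $e$ arising from a bridge.} Let $f$ lie in the copy $B$ of the gadget $\Gamma$. The edge $e$ meets $\Gamma$ either not at all or in a pair $\{v^*,v^t\}$. Consider an alternation, and call an $e$-term \emph{inner} if it lies between two $f$-terms.

If $B$ is a twin copy, then it is an interval, and only $v^t$ can be inner. If $B$ is the apex copy, then no vertex of $B$ lies strictly between $v^*$ and $v^t$, so at most one of these two vertices is an $e$-term. In either case there is at most one inner term. The length is therefore at most five, with equality only for the pattern $e,f,e,f,e$. This suffices when $d\geq4$.

Now let $d=3$ and $\Gamma\subseteq Z_1$. Then $v^t$ and $v^*$ are the two smallest vertices of $e$. In the pattern $e,f,e,f,e$, the first term would be $v^t$ and the inner term would be $v^*$. We have just excluded this for both kinds of copy. The case $\Gamma\subseteq Z_2$ is symmetric.

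\emph{Two edges arising from bridges.} Let $e$ and $e'$ be bridges of $x$ and $x'$. It suffices to show that an alternation between them has length at most $2r$, since $\omega$ adds at most one term.

In a given zone, the two pairs are equal, or lie in disjoint intervals, or have the same apex and different twins. In the first two cases the zone contributes at most two terms. So we may assume that the third case occurs in some zone $Z_i$, with pairs $\{v^*,v^t\}\subseteq e$ and $\{v^*,v^{t'}\}\subseteq e'$, where $t<t'$.

Then $x_{-i}=x'_{-i}$, and $x_i<x_i'$ because these words first differ in the letters $t$ and $t'$. Hence $x_{-j}<x'_{-j}$ for every $j\neq i$. In each zone $Z_j$ with $j\neq i$, the pair of $e$ therefore lies entirely before the pair of $e'$. An alternation of length greater than $2r$ must have three terms in $Z_i$, and two terms with pattern $e,e'$ in every other zone.

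If $i<r$, the terms in $Z_i$ are $v^t,v^{t'},v^*$, with pattern $e,e',e$. They cannot be followed by the pattern $e,e'$ in $Z_{i+1}$. If $i=r$, the terms in $Z_r$ are $v^*,v^t,v^{t'}$, with pattern $e',e,e'$. They cannot be preceded by the pattern $e,e'$ in $Z_{r-1}$.
\end{proof}

\begin{thm}\label{thm:thin}
$\Phi(H)$ is $\alpha'$-thin, where
\[
\alpha'=\alpha-\frac{\alpha^2}{12r}\quad\text{if $d$ is odd},\qquad
\alpha'=\alpha-\frac{\alpha^3}{24r}\quad\text{if $d$ is even}.
\]
\end{thm}

\begin{proof}
Let $I\subseteq Z_1\cup\cdots\cup Z_r$ contain no edge of a gadget. We weigh $I$ before any adjustment for $\omega$. By Lemma \ref{lem:gadget}, its weight is at most $\alpha$. We claim that
\begin{equation}\label{eq:claim}
\text{if $I$ contains no bridge, then its weight is at most $\alpha-\eta$.}
\end{equation}

This implies the theorem. For odd $d$ it is the statement itself. For even $d$, an independent set either avoids $\omega$, or contains $\omega$ and no bridge. In both cases its weight is at most $\alpha/(1+\eta)\leq\alpha-\alpha\eta/2$.

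To prove \eqref{eq:claim}, fix in each active gadget an apex $v^*\in I$ as in Definition \ref{def:gadget}. Call a letter $t$ \emph{good} for that gadget if $v^t\in I$. The good letters have weight more than $\alpha/2$.

Choose $x\in\Omega^r$ at random, with independent letters distributed according to $\mu$. Let $N_i$ be the number of active gadgets of $Z_i$ that $x$ visits. Let $F_i$ be the event that $x$ selects a good letter in none of them. If no $F_i$ occurs, then $I$ contains a bridge of $x$. Hence
\begin{equation}\label{eq:cover}
\sum_{i=1}^r\Pr(F_i)\geq1.
\end{equation}

Fix $i$, condition on $x_{-i}$, and reveal the letters of $x_i$ in order. The letters revealed so far determine the next gadget visited, and so determine whether it is active. If it is active, then the next letter fails to be good with conditional probability at most $1-\alpha/2$. If $F_i$ occurs and $N_i\geq K/2$, this failure happens at each of the first $\lceil K/2\rceil$ active gadgets. Therefore
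\[
\Pr(F_i\text{ and }N_i\geq K/2)\leq(1-\alpha/2)^{K/2}\leq e^{-\alpha K/4}\leq\frac1{2r}.
\]
Together with \eqref{eq:cover}, this gives $\sum_i\Pr(N_i<K/2)\geq1/2$.

The share of a gadget is $1/(rK)$ times the probability that $x$ visits it. So the inactive gadgets have total share
\[
\frac1{rK}\sum_{i=1}^r\mathbb{E}(K-N_i)\geq\frac1{2r}\sum_{i=1}^r\Pr(N_i<K/2)\geq\frac1{4r}.
\]
By Lemma \ref{lem:gadget}, the weight of $I$ is at most $\alpha-\frac1{4r}\cdot\frac{\alpha^2}{3}=\alpha-\eta$.
\end{proof}

\section{Bounds for the number of colors}\label{sec:bounds}

In this section, we first iterate $\Phi$ to obtain the lower bounds (Proposition \ref{prop:lower}). We then turn to $d=3$. We space the vertices so that each has enough room for all the edges that contain it (Lemma \ref{lem:spacing}), and use the spacing to find a sparse graph with an edge inside every flip (Proposition \ref{prop:graph}).

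\begin{prop}\label{prop:lower}
Fix $d\geq3$. There are constants $c,C>0$, depending only on $d$, with the following property. For every $k\geq0$ there is a $d$-admissible hypergraph $H_k$ on $n_k$ vertices, with $\log n_k\leq C^kk!$, such that $\chi(H_k)\geq ck$ if $d$ is odd and $\chi(H_k)\geq c\sqrt{k}$ if $d$ is even.
\end{prop}

\begin{proof}
Let $H_0$ have two vertices of equal weight and no edges, and let $\alpha_0=1$. Define $H_{k+1}=\Phi(H_k)$, using $\alpha=\alpha_k$, and let $\alpha_{k+1}$ be the number $\alpha'$ of Theorem \ref{thm:thin}. By Theorems \ref{thm:admissible} and \ref{thm:thin}, $H_k$ is $d$-admissible and $\alpha_k$-thin.

We use $(1-s)^{-1}\geq1+s$ and $(1-s)^{-2}\geq1+2s$ for $0\leq s<1$. They give
\[
\alpha_{k+1}^{-1}\geq\alpha_k^{-1}+\frac1{12r}\quad(d\text{ odd}),\qquad
\alpha_{k+1}^{-2}\geq\alpha_k^{-2}+\frac1{12r}\quad(d\text{ even}).
\]
Since $\chi(H_k)\geq\alpha_k^{-1}$, the bounds on $\chi(H_k)$ follow.

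In both cases $\alpha_{k+1}^{-1}\leq\alpha_k^{-1}+1$, so $\alpha_k^{-1}\leq k+1$. The value of $K$ used to construct $H_{k+1}$ is thus at most a constant times $k+1$. By \eqref{eq:size}, $\log n_{k+1}\leq C(k+1)\log n_k$.
\end{proof}

For the upper bound, let $H$ be a $3$-admissible hypergraph on $[n]$, where $n\geq4$, and let $L=\lceil\log(2n)\rceil$. A \emph{spacing} is a function $w:[n]\to\R$ with $w(v)\geq1/(2n)$ for all $v$ and $\sum_vw(v)=1$. It places the vertex $v$ at
\[
\xi(v)=\frac{w(v)}2+\sum_{u<v}w(u),
\]
a real number between $0$ and $1$. Distinct vertices are at distance at least $2^{-L}$.

For an edge $e=\{a<b<c<z\}$, let $W(e)=\xi(z)-\xi(a)$, and let $s(e)$ be the smallest of the three distances between consecutive vertices of $e$. Define integers $p=p(e)$ and $q=q(e)$ by
\[
2^{-p}\leq W(e)<2^{1-p},\qquad 2^{-q}\leq s(e)<2^{1-q}.
\]
Then $1\leq p\leq q\leq L$. A \emph{$q$-cell} is an interval $[j2^{-q},(j+1)2^{-q})$ with $j$ an integer.

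\begin{lem}\label{lem:packing}
Fix a spacing. Then:
\begin{enumerate}
\item\label{it:cells} Among the edges with $q(e)=q$, an edge is determined by the $q$-cells containing its two middle vertices.
\item\label{it:sum} $\sum_e s(e)^3/W(e)^2\leq32L$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{it:cells}). Suppose that distinct edges $e=\{a<b<c<z\}$ and $e'=\{a'<b'<c'<z'\}$ have the same two middle cells. The vertices of each edge lie in four different cells, so
\[
\{a,a'\}<\{b,b'\}<\{c,c'\}<\{z,z'\}.
\]
If $b'<b$, then $e'$ meets both $(a,b)$ and $(b,z)$, contrary to \eqref{eq:trap}. By symmetry, $b=b'$, and likewise $c=c'$. If $a<a'$, then $e'$ again meets both $(a,b)$ and $(b,z)$. So $a=a'$, and likewise $z=z'$. This contradicts $e\neq e'$.

(\ref{it:sum}). Fix $p$ and $q$. There are $2^q$ choices for the cell of $b$, and then at most $2^{q-p+1}$ choices for the cell of $c$. Each such edge contributes at most $2^{3-3q+2p}$. By (\ref{it:cells}), these edges contribute at most $2^{4+p-q}$ in total. Now sum over $p\leq q$ and over $q\leq L$.
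\end{proof}

\begin{lem}\label{lem:spacing}
There is a spacing $w$ such that for every edge $e$ and every $v\in e$,
\[
w(v)\geq\frac{s(e)^3}{256\,L\,W(e)^2}.
\]
\end{lem}

\begin{proof}
Given a spacing $w$, put
\[
\sigma(v)=\frac1{256L}\sum_{e\ni v}\frac{s(e)^3}{W(e)^2},\qquad
w'(v)=\sigma(v)+\frac1n\Big(1-\sum_u\sigma(u)\Big).
\]
By Lemma \ref{lem:packing}(\ref{it:sum}), $\sum_u\sigma(u)\leq1/2$, so $w'$ is a spacing. The map $w\mapsto w'$ is continuous, and the set of spacings is compact and convex. By Brouwer's theorem there is a fixed point, and it satisfies $w(v)\geq\sigma(v)$ for all $v$.
\end{proof}

\begin{prop}\label{prop:graph}
There is a graph $G$ on $[n]$ such that every edge of $H$ contains an edge of $G$, and every $U\subseteq[n]$ spans $O(|U|\log L)$ edges of $G$. The implied constant is absolute.
\end{prop}

\begin{proof}
Use the spacing of Lemma \ref{lem:spacing}, and put $\lambda(v)=-\log w(v)$. From each edge $e=\{a<b<c<z\}$ choose one pair $u<v$ of consecutive vertices of $e$ at distance $s(e)$. Let $G$ consist of the chosen pairs.

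Write $p=p(e)$, $q=q(e)$ and $h=q-p$. Both $w(u)$ and $w(v)$ are at most $2s(e)$. Together with Lemma \ref{lem:spacing}, this gives
\begin{equation}\label{eq:level}
q-2<\lambda(y)<q+2h+10+\log L\qquad\text{for }y\in\{u,v\}.
\end{equation}

First consider the edges with $h\leq2$, and fix a vertex $y$. By \eqref{eq:level}, if $y$ is in the chosen pair of such an edge, then $q$ takes one of $O(\log L)$ values. For each value, $W(e)<2^{3-q}$, so the middle vertices of $e$ lie among $17$ of the $q$-cells around $\xi(y)$. By Lemma \ref{lem:packing}(\ref{it:cells}), there are at most $17^2$ such edges. These chosen pairs therefore form a graph of maximum degree $O(\log L)$.

Now let $h\geq3$, and let $2^j$ be the largest power of two that is at most $h-2$. Then $h\leq3\cdot2^j$ and $j\leq\log L$. Among the $h-2$ integers from $p+2$ to $q-1$, choose a multiple $t$ of $2^j$, and call it the \emph{class} of $e$. We have $s(e)<2^{-t}$. Since $s(e)\leq W(e)/3$, one of $\xi(z)-\xi(v)$ and $\xi(u)-\xi(a)$ is at least $W(e)/3>2^{-t}$. We put $uv$ in the graph $G_t^+$ if the first of these exceeds $2^{-t}$, and in $G_t^-$ otherwise.

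We claim that no two pairs of $G_t^+$ cross. Suppose that $u<u'<v<v'$, where $uv$ was chosen from $e$ and $u'v'$ from $e'$. Then $e'\neq e$, and $e'$ meets $(u,v)$. By \eqref{eq:trap}, it misses $(v,z)$, so $v'\geq z$. Hence
\[
s(e')=\xi(v')-\xi(u')>\xi(z)-\xi(v)>2^{-t},
\]
a contradiction. The same holds for $G_t^-$ by symmetry. So these graphs are outerplanar, and in each of them any $k$ vertices span at most $2k$ edges.

It remains to show that a vertex $y$ lies in chosen pairs of only $O(\log L)$ classes. Put $\Lambda=8+\log L$. Since $1\leq q-t\leq h-2$, inequality \eqref{eq:level} gives
\[
-1<\lambda(y)-t<9\cdot2^j+\Lambda.
\]
At most $2\Lambda+2$ such integers $t$ have $\lambda(y)-t<2\Lambda$. Every other one satisfies $0<\lambda(y)-t<18\cdot2^j$. As $t$ is a multiple of $2^j$, this leaves at most $18$ values for each $j\leq\log L$.

Finally, let $U_t$ be the set of vertices of $U$ that lie in a chosen pair of class $t$. The graphs $G_t^{\pm}$ have at most $4\sum_t|U_t|=O(|U|\log L)$ edges inside $U$.
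\end{proof}

\begin{thm}\label{thm:main}
The function $\chi_d(n)$ is unbounded in $n$ if and only if $d\geq3$. More precisely, for fixed $d\geq3$ and all sufficiently large $n$,
\[
\chi_d(n)\geq c_d\,\frac{\log\log n}{\log\log\log n}\quad(d\text{ odd}),\qquad
\chi_d(n)\geq c_d\left(\frac{\log\log n}{\log\log\log n}\right)^{1/2}\quad(d\text{ even}),
\]
where $c_d>0$. Moreover,
\[
\chi_3(n)=O(\log\log n).
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:criterion}, $\chi_d(n)$ is the largest chromatic number of a $d$-admissible hypergraph on $[n]$. If $d\leq2$, then the pairs contained in edges do not cross. They form an outerplanar graph, and three colors suffice.

Let $d\geq3$, and choose the largest $k$ with $C^kk!\leq\log n$, where $C$ is as in Proposition \ref{prop:lower}. Then $k=\Omega(\log\log n/\log\log\log n)$. Adding isolated vertices to $H_k$ gives the lower bounds.

For the upper bound, every subgraph of the graph $G$ in Proposition \ref{prop:graph} has a vertex of degree $O(\log L)$. So $G$ has a proper coloring with $O(\log L)=O(\log\log n)$ colors. Every edge of $H$ contains an edge of $G$, and hence is not monochromatic.
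\end{proof}

By Proposition \ref{prop:chains}, the case $d=3$ reads as follows. For every maximal chain in the Tamari lattice of the $n$-gon, the vertices can be colored with $O(\log\log n)$ colors so that no flip is monochromatic. Some maximal chains require $(\log\log n)^{1-o(1)}$ colors.

\begin{rem}
Proposition \ref{prop:graph} also shows why the Hales--Jewett hypergraph, used in \cite{LN,DL}, cannot replace our construction when $d=3$. If any two edges of a $3$-admissible hypergraph share at most one vertex, then they contain different edges of $G$, so there are only $O(n\log\log n)$ of them. The Hales--Jewett hypergraph on $[4]^N$ has this intersection property, and it has $5^N-4^N$ edges. For large $N$ it therefore does not embed on $\gamma_3$.
\end{rem}

The gap between our bounds for $d=3$ comes from the length $K$ of the words in Definition \ref{def:phi}. Our proof of Theorem \ref{thm:thin} needs $K$ to be of order $1/\alpha$. We suspect that this cost is unavoidable, but we have no proof, and we end with the corresponding guess.

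\begin{conjecture}
$\chi_3(n)=\Theta(\log\log n/\log\log\log n)$.
\end{conjecture}

\end{document}
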